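\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathbf{Vect}}
\newcommand{\sV}{\mathbf{sVect}}
\newcommand{\iiV}{\mathbf{2Vect}}
\newcommand{\Gpd}{\mathbf{FinGpd}}
\newcommand{\sGpd}{\mathbf{sFinGpd}}
\newcommand{\Lin}{\mathbf{Lin}}
\newcommand{\Pair}{\mathbf{Pair}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
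\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Cen}{Cen}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{2-Linearizations and Profinite Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morton constructed a weak 2-functor $\Lambda$ from spans of finite groupoids to Kapranov--Voevodsky 2-vector spaces. We determine all symmetric monoidal 2-functors between these bicategories, and do the same with $\pi$-finite spaces in place of groupoids. They are classified by a profinite homotopy type $T$, subject to a finiteness condition, together with a central element $z$ with $z^2=1$. We also show that $T$ is determined by the numbers which the 2-functor assigns to closed 2-morphisms. In particular $\Lambda$, which is the case where $T$ is a point, is the only such 2-functor that recovers groupoid cardinality.
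\end{abstract}

\maketitle

\section{Introduction}

A span of finite sets $A\leftarrow X\to B$ has a matrix, whose entries count the points of $X$ over each point of $A\times B$. This rule respects composition and products, but it is not the only rule that does. One may fix a finite set $T$, replace each set $S$ by $S^T$, and count afterwards. In physical terms, one first replaces a system by its space of $T$-shaped configurations and then sums over histories.

Morton categorified the first of these rules. His main theorem \cite[Theorem 7.1.2]{morton} gives a weak 2-functor
\[
\Lambda:\Span(\Gpd)\to\iiV ,
\]
which sends a finite groupoid to its category of representations, a span to restriction followed by induction, and a span of spans to a weighted sum. It respects the symmetric monoidal structures \cite{morton2}. We will call any symmetric monoidal 2-functor with this source and target a \emph{2-linearization}. The purpose of this paper is to strengthen Morton's existence theorem to a complete classification.

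The answer is as follows. Let $\Gamma$ be a profinite group with finitely many continuous homomorphisms to each finite group, and let $z\in\Gamma$ be central with $z^2=1$. There is a 2-linearization whose value on a finite group $G$ is
\begin{equation}\label{eq:intro}
\prod_{[\rho:\Gamma\to G]}\Rep\bigl(C_G(\rho),\rho(z)\bigr).
\end{equation}
The product is over conjugacy classes of continuous homomorphisms. Each factor consists of the super representations of the centralizer of $\rho$ on which $\rho(z)$ acts as parity. We prove that \emph{every 2-linearization is a finite tensor product of these, and the unordered list of pairs $(\Gamma,z)$ is unique up to isomorphism}. Morton's $\Lambda$ is the case of a single trivial group.

Our main result, Theorem \ref{thm:main}, is more general and more precise. It allows $\pi$-finite spaces as well as groupoids, in which case the list of groups becomes a profinite homotopy type $T$. It determines the equivalences between 2-linearizations and the modifications between those. It also shows that $T$ can be read off from numerical data. A consequence is that $\Lambda$ is the unique 2-linearization which recovers the groupoid cardinality of Baez and Dolan \cite{bd}, and that it has no nontrivial automorphisms.

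Much is now known about constructing such 2-functors. They appear as the quantization step in the program of Freed, Hopkins, Lurie and Teleman \cite{fhlt}. There are versions with cocycles and 2-vector bundles \cite{morton2,sw}, and Faria Martins and Porter \cite{fmp} treat homotopy finite spaces. Following work of Hopkins and Lurie \cite{hl}, Harpaz \cite{harpaz}, and Balmer and Dell'Ambrogio \cite{bda}, Cnossen, Lenz and Linskens \cite{cll} proved a universal property of spans of spans. This is the strongest existence and uniqueness result that we know in this direction. It says that a system of restriction functors satisfying certain Beck--Chevalley conditions has a unique extension to spans of spans. It leaves open which systems satisfy the conditions, and that is the question we answer for the target $\iiV$.

Precomposition with a mapping space is also a familiar device. It is used in higher character theory by Ben-Moshe \cite{benmoshe} and, for more general left exact functors, by Ragimov \cite{ragimov}. The existence of our 2-functors with $z=1$ is a formal consequence of these ideas and \cite{cll}. To our knowledge the twist by $z$, the fact that the resulting list is complete, and the numerical characterization are new. We use the theorem of \cite{cll} and Deligne's theorem on symmetric fusion categories \cite{deligne}, and state both below. Our representability argument follows the method of Brown \cite{brown}; for related groupoid-valued theorems, which assume infinite colimits, see Nguyen, Raptis and Schrade \cite{nrs}. Our counting theorem is in the tradition of Lov\'asz \cite{lovasz}, whose results were extended to $\pi$-finite spaces by Reutter and Schommer-Pries \cite{rsp}.

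Section \ref{sec:span} describes the source bicategory and its universal property. In Section \ref{sec:kv} we show that the values of any 2-linearization are rigid tensor categories, so that it comes from a functor into finite groupoids. Section \ref{sec:pro} shows that functors of the relevant kind are represented by profinite homotopy types. Section \ref{sec:numbers} studies the numbers assigned to spans of spans. These results are assembled in Section \ref{sec:main}, where we also show that the class of spaces cannot be enlarged among truncated ones. Two computations with the Beck--Chevalley condition are kept for Appendix \ref{app}.

\section{The Bicategory of Spans}\label{sec:span}

\subsection{Spaces and Spans}

We work in the $\infty$-category $\Sp$ of spaces, and identify groupoids with 1-truncated spaces. All limits and fibres are homotopy limits and fibres, so that pullbacks of groupoids are the weak pullbacks of \cite{morton}. We write $\Pi X$ for the fundamental groupoid of $X$. The functor $\Pi$ is left adjoint to the inclusion of groupoids in spaces. ``Finite groupoid'' means essentially finite groupoid.

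A space is \emph{$\pi$-finite} if it has finitely many components, each with finitely many nontrivial homotopy groups, all finite. Fix $1\le m\le\infty$, and let $\Sp_m$ consist of the $\pi$-finite spaces with no homotopy above degree $m$. Thus $\Sp_1=\Gpd$, and $\Sp_\infty$ contains all $\pi$-finite spaces. The $\infty$-category $\Sp_m$ is closed under finite limits. By induction on Postnikov towers, it has countably many objects up to equivalence, and its mapping spaces are $\pi$-finite.

Let $\Span_2(\Sp_m)$ be Haugseng's symmetric monoidal $(\infty,2)$-category \cite{haugseng}. Its objects are those of $\Sp_m$, its morphisms are spans, its 2-morphisms are spans of spans, and its tensor product is the cartesian product. The construction is functorial for functors preserving finite limits. When $m=1$, its homotopy bicategory is Morton's $\Span(\Gpd)$, with 2-morphisms taken up to equivalence.

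Let $\V$ be the category of finite dimensional complex vector spaces. The bicategory $\iiV$ consists of the linear categories equivalent to $\V^k$ for some $k\ge0$, linear functors, and natural transformations. It is symmetric monoidal under the Deligne product $\boxtimes$. Since it is an ordinary bicategory, 2-functors into it depend only on the homotopy bicategory of their source.

\begin{definition}
A \textbf{2-linearization} on $\Sp_m$ is a symmetric monoidal 2-functor $\Span_2(\Sp_m)\to\iiV$. We write $\Lin_m$ for the 2-groupoid of 2-linearizations, symmetric monoidal natural equivalences, and invertible monoidal modifications.
\end{definition}

\subsection{The Universal Property}

Let $M:\Sp_m^{\op}\to\iiV$ be a functor, and write $f^*=M(f)$. Like every morphism of $\iiV$, this has a left adjoint $f_!$ and a right adjoint $f_*$. A square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{W\ar[r]^{q}\ar[d]_{p}&Y\ar[d]^{g}\\ X\ar[r]_{f}&B}}
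\end{equation}
commuting up to a specified homotopy has two mates
\begin{equation}\label{eq:mates}
q_!p^*\to g^*f_!,\qquad g^*f_*\to q_*p^*.
\end{equation}
If the mate $p_!q^*\to f^*g_!$ of the transposed square is invertible, we can also form
\begin{equation}\label{eq:double}
g_!q_*\to f_*f^*g_!q_*\cong f_*p_!q^*q_*\to f_*p_! .
\end{equation}
One calls $M$ \emph{biadjointable} if (\ref{eq:mates}) and (\ref{eq:double}) are invertible for all pullback squares.

We use the following case of \cite[Theorem A]{cll} and of its symmetric monoidal form, proved in the same paper. All three classes of maps in that theorem are taken to be all maps, which is allowed because every map in $\Sp_m$ is truncated.

\begin{theorem}[Cnossen--Lenz--Linskens]\label{thm:cll}
Restriction along $\Sp_m^{\op}\to\Span_2(\Sp_m)$ identifies the 2-groupoid of 2-functors $\Span_2(\Sp_m)\to\iiV$ with that of biadjointable functors $\Sp_m^{\op}\to\iiV$. It likewise identifies $\Lin_m$ with the 2-groupoid of symmetric monoidal functors $\Sp_m^{\op}\to\iiV$ whose underlying functor is biadjointable. The extension of $M$ sends a span with legs $s,t$ to $t_!s^*$.
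\end{theorem}

The functor $X\mapsto[X,\V]=[\Pi X,\V]$ is biadjointable (Lemma \ref{lem:repbiadj}). We denote its extension by $\Lambda$. For $m=1$ this is Morton's 2-functor, since the two have the same restriction to $\Gpd^{\op}$.

\section{Symmetric Monoidal 2-Vector Spaces}\label{sec:kv}

A commutative algebra in $\iiV$ is a 2-vector space with a bilinear symmetric monoidal structure. These form a $(2,1)$-category $\CAlg(\iiV)$, whose morphisms are linear strong symmetric monoidal functors and whose coproduct is $\boxtimes$. A commutative algebra is \emph{rigid} if all its objects have duals. We first recall the classification of the rigid ones, and then show that no others occur as values of a 2-linearization.

\subsection{Signed Groupoids}

\begin{definition}
A \textbf{signed groupoid} is a finite groupoid $G$ with a natural automorphism $z$ of its identity functor such that $z^2=1$. A morphism $(G,z)\to(G',z')$ is a functor $f$ with $f(z_x)=z'_{f(x)}$ for all $x$. With all natural isomorphisms as 2-morphisms, these form a $(2,1)$-category $\sGpd$.
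\end{definition}

Products in $\sGpd$ are computed on underlying groupoids. Let $\sV$ be the symmetric monoidal category of finite dimensional super vector spaces and even maps. Let $\Rep(G,z)$ be the category of functors $G\to\sV$ taking each $z_x$ to the parity operator, with the pointwise symmetric monoidal structure. The grading of such a functor is the eigenspace decomposition of $z$. Forgetting it therefore gives an equivalence of linear categories, natural in $(G,z)$:
\begin{equation}\label{eq:forget}
\Rep(G,z)\simeq[G,\V].
\end{equation}

\begin{theorem}[Deligne {\cite{deligne}; see \cite[\S9.9]{egno}}]\label{thm:deligne}
Every rigid $\A\in\CAlg(\iiV)$ with simple unit is equivalent to $\Rep(G,z)$, for a finite group $G$ and a central $z$ with $z^2=1$. Every linear symmetric monoidal functor $\Rep(G,z)\to\sV$ is isomorphic to the forgetful one, whose group of monoidal automorphisms is $G$.
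\end{theorem}

\begin{proposition}\label{prop:tannaka}
The functor $\Rep:\sGpd^{\op}\to\CAlg(\iiV)$ is an equivalence onto the full subcategory of rigid algebras. It takes finite products of signed groupoids to coproducts.
\end{proposition}

\begin{proof}
Let $\Spec\A$ be the groupoid of linear symmetric monoidal functors $\A\to\sV$, with $z$ given by parity. Exchanging the two variables identifies morphisms $\A\to\Rep(G,z)$ with $z$-preserving functors $G\to\Spec\A$. So it suffices to show that, for rigid $\A$, the groupoid $\Spec\A$ is finite and the evaluation functors
\[
\A\to\Rep(\Spec\A),\qquad (G,z)\to\Spec\Rep(G,z)
\]
are equivalences.

The primitive idempotents of $\operatorname{End}(1_\A)\cong\CC^r$ split $\A$ as a product of $r$ rigid algebras with simple unit. A morphism to $\sV$ sends exactly one of these idempotents to $1$, so it factors through exactly one factor. Thus $\Spec$ takes this product to a disjoint union, while $\Rep$ takes disjoint unions to products. This reduces both claims to Theorem \ref{thm:deligne}. Finally, the rigid algebras include $\V$ and are closed under $\boxtimes$, so their inclusion preserves finite coproducts.
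\end{proof}

\subsection{Rigidity}

The tensor product of $\Sp_m^{\op}$ is its coproduct. Hence a symmetric monoidal functor $M:\Sp_m^{\op}\to\iiV$ is the same as a functor $\Sp_m^{\op}\to\CAlg(\iiV)$ preserving finite coproducts \cite[2.4.3.18 and 3.2.4.7]{ha}. The multiplication of $M(X)$ is restriction along the diagonal $\Delta:X\to X\times X$. The next proof uses a known criterion for rigidity, for which see \cite{bjs}.

\begin{lemma}\label{lem:rigid}
If $M$ is symmetric monoidal and biadjointable, every $M(X)$ is rigid.
\end{lemma}

\begin{proof}
Put $\A=M(X)$. Let $\mu=\Delta^*:\A\boxtimes\A\to\A$, and let $\delta$ be its right adjoint. The square
\[
\xymatrix{X\ar[r]^-{\Delta}\ar[d]_{\Delta}&X^2\ar[d]^{\Delta\times1}\\ X^2\ar[r]_-{1\times\Delta}&X^3}
\]
is a pullback. Its image under $M$ is the associativity constraint of $\A$, which makes $\mu$ a functor of left $\A$-module categories. The right adjoint of a module functor has a canonical lax module structure. For $\delta$ this structure is the map
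\[
(a\boxtimes1)\otimes\delta(b)\to\delta(a\otimes b).
\]
It is the second mate (\ref{eq:mates}) of our square, so it is invertible.

Now fix $c\in\A$. The module functor $-\otimes c$ is the composite of $a\mapsto a\boxtimes c$ with $\mu$. The first of these has right adjoint $\id\boxtimes\Hom(c,-)$, whose lax module structure is also invertible. The same is therefore true of the right adjoint $[c,-]$ of $-\otimes c$. In particular the canonical map $c\otimes[c,1]\to[c,c]$ is invertible, which says that $c$ has a dual.
\end{proof}

Theorem \ref{thm:cll}, Lemma \ref{lem:rigid}, Proposition \ref{prop:tannaka} and (\ref{eq:forget}) together give the following.

\begin{proposition}\label{prop:reduce}
The 2-groupoid $\Lin_m$ is equivalent to that of functors
\[
\Sp_m\to\sGpd,\qquad X\mapsto(\Phi X,z_X),
\]
such that $\Phi$ preserves finite products and $X\mapsto[\Phi X,\V]$ is biadjointable. The corresponding 2-linearization has values $\Rep(\Phi X,z_X)$. \qed
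\end{proposition}

\section{Profinite Types and Finite Groupoids}\label{sec:pro}

The functor $\Phi$ in Proposition \ref{prop:reduce} need not preserve pullbacks. For example, $\Pi$ does not once $m\ge2$. What the Beck--Chevalley condition gives is the following weaker property (Lemma \ref{lem:exact}), and we will see that it is enough to determine the form of $\Phi$.

\subsection{Definitions}

\begin{definition}
A functor $\Phi:\Sp_m\to\Gpd$ is \textbf{weakly exact} if it preserves finite products, and for every pullback the comparison functor
\[
\Phi(X\times_BY)\to\Phi X\times_{\Phi B}\Phi Y
\]
is essentially surjective and full.
\end{definition}

A \emph{profinite $m$-type} $T$ is a pro-object of $\Sp_m$. Equivalently, it is a functor
\[
h_T=\Map(T,-):\Sp_m\to\Sp
\]
preserving finite limits, with $\Map(T',T)=\Nat(h_T,h_{T'})$ \cite[5.3.5.4]{htt}. We call $T$ a \emph{tower} if $h_T\simeq\colim_n\Map(X_n,-)$ for some sequence $\cdots\to X_1\to X_0$ in $\Sp_m$.

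\begin{definition}
A profinite $m$-type $T$ is \textbf{small} if $h_T(X)$ is $\pi$-finite for all $X\in\Sp_m$. We then write $\Phi_T=\Pi\circ h_T$. The \textbf{centre} of $T$ is the abelian group $\Cen(T)=\pi_1(\Map(T,T),\id)$.
\end{definition}

Functors preserving finite limits preserve $n$-truncated objects, so for small $T$ the functor $h_T$ takes values in $\Sp_m$. Any finite complex, and any $\pi$-finite space, defines a small profinite $m$-type through its mapping spaces.

Each $\Phi_T$ is weakly exact. Indeed $\Pi$ preserves products, and for any diagram of spaces the functor $\Pi(X\times_BY)\to\Pi X\times_{\Pi B}\Pi Y$ is essentially surjective and full: an object of the target lifts by choosing a path in its homotopy class, and a morphism lifts by choosing paths and a homotopy filling the resulting square.

We need two lemmas. The use of spheres in the first is as in Arlin and Christensen \cite{ac}.

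\begin{lemma}\label{lem:spheres}
If all the groupoids $\Pi h_T(Y)$ are finite, then $T$ is small. A transformation $h_T\to h_{T'}$ which is an equivalence on all fundamental groupoids is an equivalence.
\end{lemma}

\begin{proof}
For $k\ge0$ and a space $A$, evaluation $A^{S^k}\to A$ has fibre $\Omega^k_aA$ over $a$, and is split by the constant maps. So $\pi_{k+1}(A,a)$ is the kernel of $\pi_1(A^{S^k},a)\to\pi_1(A,a)$. Since $Y^{S^k}$ is a finite limit, $h_T(Y)^{S^k}\simeq h_T(Y^{S^k})$. Thus
\[
\pi_{k+1}(h_T(Y),y)\cong\ker\bigl(\pi_1(h_T(Y^{S^k}),y)\to\pi_1(h_T(Y),y)\bigr),
\]
naturally in $T$. Both claims follow, the first because $h_T(Y)$ is truncated.
\end{proof}

\begin{lemma}\label{lem:milnor}
If $T$ is a small tower and $T'$ is small, the functor
\[
\Pi\Nat(h_T,h_{T'})\to\Nat(\Phi_T,\Phi_{T'})
\]
is an equivalence.
\end{lemma}

\begin{proof}
Let $T$ be given by $(X_n)$, and put $A_n=h_{T'}(X_n)$. By the Yoneda lemma and the adjunction defining $\Pi$,
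\[
\Nat(h_T,h_{T'})\simeq\lim_nA_n,\qquad
\Nat(\Phi_T,\Phi_{T'})\simeq\Nat(h_T,\Phi_{T'})\simeq\lim_n\Pi A_n .
\]
A tower of finite groups has trivial $\lim^1$. So the Milnor sequences \cite[IX.3.1]{bk} show that both limits have $\pi_0=\lim\pi_0A_n$, and that both have $\pi_1=\lim\pi_1A_n$ at every base point.
\end{proof}

\subsection{The Representability Theorem}

Fix a weakly exact functor $\Phi$. An \emph{element} of $\Phi$ is a pair $(X,x)$ with $X\in\Sp_m$ and $x\in\Phi X$. It defines a natural transformation
\[
\theta_x:\Map(X,-)\to\Phi,\qquad f\mapsto\Phi(f)x .
\]
A \emph{refinement} of $(X,x)$ is an element $(X',x')$ with a map $r:X'\to X$ and an isomorphism $\Phi(r)x'\cong x$. We use this isomorphism to identify $\theta_{x'}(fr)$ with $\theta_x(f)$. The following lemma says that any single failure of $\theta_x$ to be essentially surjective, full or faithful can be repaired by a refinement.

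\begin{lemma}\label{lem:repair}
Let $(X,x)$ be an element and let $Y\in\Sp_m$.
\begin{enumerate}
\item Given $y\in\Phi Y$, there are a refinement and a map $f:X'\to Y$ with $\theta_{x'}(f)\cong y$.
\item Given $f,g:X\to Y$ and an isomorphism $\gamma:\theta_x(f)\to\theta_x(g)$, there are a refinement and a homotopy $H:fr\simeq gr$ with $\theta_{x'}(H)=\gamma$.
\item Given $f:X\to Y$ and $H\in\pi_1(\Map(X,Y),f)$ with $\theta_x(H)=\id$, there is a refinement for which $Hr$ is trivial in $\pi_1(\Map(X',Y),fr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $X'=X\times Y$, with $x'$ corresponding to $(x,y)$.

For (2), let $X'=X\times_{Y\times Y}Y$ be the pullback of $(f,g)$ and the diagonal, with its tautological homotopy $H:fr\simeq gr$. Since $\Phi$ preserves products, $\Phi X\times_{\Phi(Y\times Y)}\Phi Y$ is equivalent to the groupoid of pairs
\[
\bigl(\xi\in\Phi X,\ \ \epsilon:\Phi(f)\xi\to\Phi(g)\xi\bigr).
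\]
The comparison functor sends $x'$ to $(\Phi(r)x',\theta_{x'}(H))$. It is essentially surjective, so some $x'$ has image isomorphic to $(x,\gamma)$. This is the required refinement.

For (3), apply the same description to $Y^{S^1}=Y\times_{Y\times Y}Y$. It shows that the comparison functor
\[
\kappa:\Phi(Y^{S^1})\to(\Phi Y)^{S^1}
\]
is full, and hence injective on isomorphism classes. Represent $H$ by a map $\widehat H:X\to Y^{S^1}$, and let $c:Y\to Y^{S^1}$ be the inclusion of constant loops. By hypothesis, $\kappa$ sends both $\Phi(\widehat H)x$ and $\Phi(cf)x$ to the identity loop at $\Phi(f)x$. So these two objects are isomorphic.

A choice of isomorphism makes $(x,\Phi(f)x)$ an object of $\Phi X\times_{\Phi(Y^{S^1})}\Phi Y$. By weak exactness it lifts, up to isomorphism, to an object $x'\in\Phi X'$, where $X'$ is the pullback of $\widehat H$ and $c$. This is a refinement for which $\widehat Hr$ factors through $c$ up to homotopy. Thus the loop $Hr$ in $\Map(X',Y)$ is freely homotopic to a constant loop, and so it is trivial.
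\end{proof}

\begin{theorem}\label{thm:rep}
Every weakly exact functor is equivalent to $\Phi_T$ for a small profinite $m$-type $T$. Every small profinite $m$-type is a tower, and for small $T,T'$ the functor
\[
\Pi\Map(T',T)\to\Nat(\Phi_T,\Phi_{T'})
\]
is an equivalence.
\end{theorem}

\begin{proof}
Let $\Phi$ be weakly exact. Call the data given in (1), (2) or (3) of Lemma \ref{lem:repair} a \emph{problem} for $(X,x)$. There are countably many $Y$, and for each of them finitely many problems up to homotopy. A problem restricts to a problem for any refinement, and once solved it stays solved under further refinement.

Choose a bijection $n\mapsto(a(n),b(n))$ from $\mathbb N$ to $\mathbb N^2$ with $a(n)\le n$. Start with the element $(X_0,x_0)$ where $X_0=\pt$. Having defined $(X_n,x_n)$, enumerate its problems. Then let $(X_{n+1},x_{n+1})$ be a refinement of it which solves the restriction of problem number $b(n)$ for $(X_{a(n)},x_{a(n)})$. In this way every problem at every stage is eventually solved.

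The resulting sequence of refinements defines a natural transformation
\[
h_T:=\colim_n\Map(X_n,-)\longrightarrow\Phi .
\]
The source preserves finite limits, since the colimit is filtered. Its components and fundamental groups are the colimits of those of the terms. The three kinds of problem therefore show that $\Pi h_T(Y)\to\Phi Y$ is essentially surjective, full and faithful for every $Y$. By Lemma \ref{lem:spheres}, the tower $T$ is small.

Now let $T'$ be any small profinite $m$-type. What we have just proved gives a small tower $T$ and an equivalence $\Phi_T\to\Phi_{T'}$. This lifts to a transformation $h_T\to h_{T'}$ by Lemma \ref{lem:milnor}, and the lift is an equivalence by Lemma \ref{lem:spheres}. So $T'$ is a tower, and the last claim follows from Lemma \ref{lem:milnor}.
\end{proof}

In particular, $\Cen(T)$ is the group of automorphisms of the identity transformation of $\Phi_T$. Its elements are thus the families $(z_X)$, where $z_X$ is a natural automorphism of the identity of $\Phi_TX$, which are preserved by every functor $\Phi_T(f)$.

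\section{Spans of Spans}\label{sec:numbers}

We next consider the numerical information carried by 2-morphisms. For a $\pi$-finite space $Y$, the \emph{homotopy cardinality} is
\[
|Y|=\sum_{[y]\in\pi_0Y}\ \prod_{k\ge1}\bigl(\#\pi_k(Y,y)\bigr)^{(-1)^k}.
\]
It is positive unless $Y$ is empty, and for groupoids it is the groupoid cardinality of \cite{bd}. It is multiplicative on products. By the long exact sequence of homotopy groups, any map $E\to Y$ of $\pi$-finite spaces satisfies
\begin{equation}\label{eq:fubini}
|E|=\sum_{[y]\in\pi_0Y}c_y\,|E_y|,
\end{equation}
where $E_y$ is the fibre and $c_y>0$ is the cardinality of the component of $y$.

\subsection{Closed 2-Morphisms}

The endomorphisms of $\pt$ in $\Span_2(\Sp_m)$ form the $\infty$-category $\Span(\Sp_m)$ of ordinary spans. A 2-functor $F$ with $F(\pt)\simeq\V$ therefore induces a functor
\[
L_F:\Span(\Sp_m)\to\V .
\]
For a map $f:X\to Y$, write $f_\bullet:L_F(X)\to L_F(Y)$ and $f^\bullet:L_F(Y)\to L_F(X)$ for the images of the two associated spans. The span $\pt\leftarrow Y\to\pt$ is a \emph{closed} 2-morphism, that is, an endomorphism of the identity of $\pt$. It acts on $L_F(\pt)=\CC$ by a number, which we denote by $Z_F(Y)$.

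The following is well known, and for groupoids is contained in \cite[Theorem 6.2.1]{morton}. We include a proof which does not depend on formulas for the adjunctions.

\begin{lemma}\label{lem:card}
For all $Y\in\Sp_m$ we have $Z_\Lambda(Y)=|Y|$.
\end{lemma}

\begin{proof}
Write $L=L_\Lambda$ and $Z=Z_\Lambda$, and let $p:Y\to\pt$. The space $L(Y)=p_!p^*\CC$ has dimension $\#\pi_0Y$, and $Z(Y)=p_\bullet p^\bullet$.

Let $i_j:Y_j\to Y$ be the components. Composing spans shows that $i_k^\bullet(i_j)_\bullet$ is the identity for $j=k$, and factors through $L(\emptyset)=0$ otherwise. By counting dimensions, $\sum_j(i_j)_\bullet i_j^\bullet=\id$. Hence $Z(Y)=\sum_jZ(Y_j)$.

Now let $Y$ be connected, with a point $y:\pt\to Y$. Since $y^\bullet p^\bullet=1$ and $L(Y)$ is one-dimensional, $p^\bullet y^\bullet=\id$. Also $y^\bullet y_\bullet=Z(\Omega_yY)$. Therefore
\[
Z(Y)\,Z(\Omega_yY)=p_\bullet p^\bullet y^\bullet y_\bullet=p_\bullet y_\bullet=1 .
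\]
Homotopy cardinality obeys the same two rules, and both invariants equal $1$ on a point. They agree by induction on the truncation level.
\end{proof}

\subsection{Recovering a Type from Cardinalities}

The counting arguments of \cite{lovasz,rsp} factor maps through finite intermediate objects. For a profinite source the intermediate objects need not be finite, so we use independence of characters instead.

\begin{theorem}\label{thm:count}
Let $T$ and $T'$ be small profinite $m$-types. If $|\Map(T,Y)|=|\Map(T',Y)|$ for all $Y\in\Sp_m$, then $T\simeq T'$.
\end{theorem}

\begin{proof}
Put $h=h_T$ and $h'=h_{T'}$. For a point $x\in h(X)$ and a map $W\to X$ in $\Sp_m$, let
\[
\chi_x(W)=|h(W)_x|
\]
be the cardinality of the fibre of $h(W)\to h(X)$ over $x$. Equivalence classes of objects over $X$ form a monoid under fibre product. Since $h$ preserves finite limits, $\chi_x$ is a homomorphism from this monoid to $(\mathbb Q,\cdot)$. Define $\chi_{x'}$ for $x'\in h'(X)$ in the same way, and say that $x$ and $x'$ \emph{match} if $\chi_x=\chi_{x'}$. The hypothesis says that the points of $h(\pt)$ and $h'(\pt)$ match.

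Suppose that $x$ and $x'$ match, and let $W\to X$ be a map. For every $V\to W$, applying (\ref{eq:fubini}) to $h(V)_x\to h(W)_x$ and to $h'(V)_{x'}\to h'(W)_{x'}$ gives
\[
\sum_{[w]\in\pi_0h(W)_x}c_w\,\chi_w(V)=\chi_x(V)=\chi_{x'}(V)=\sum_{[w']\in\pi_0h'(W)_{x'}}c_{w'}\,\chi_{w'}(V).
\]
Distinct homomorphisms from a monoid to the multiplicative monoid of a field are linearly independent. Since all the coefficients are positive, the same homomorphisms occur in the two sums. Thus every lift $w$ of $x$ matches some lift $w'$ of $x'$.

By Theorem \ref{thm:rep}, $T$ is given by a tower $(X_n)$, and we may take $X_0=\pt$. Let $x_n\in h(X_n)$ be the tautological points. By the previous paragraph, we can successively choose $x'_n\in h'(X_n)$ lifting $x'_{n-1}$ and matching $x_n$. These choices define a point of $\lim_nh'(X_n)$, that is, a transformation $u:h\to h'$ with $u(x_n)\simeq x'_n$. Up to a path, any $y\in h(Y)$ is the image of some $x_n$ under a map $X_n\to Y$. For $W\to Y$ we then have
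\[
\chi_y(W)=\chi_{x_n}(X_n\times_YW)=\chi_{x'_n}(X_n\times_YW)=\chi_{u(y)}(W).
\]
So every point matches its image under $u$.

We apply this to the inclusion of constant maps $Y\to Y^{S^k}$, for $k\ge0$. A point of $h(Y^{S^k})$ is a map $\sigma:S^k\to h(Y)$, and $\chi_\sigma(Y)\ne0$ exactly when $\sigma$ is null-homotopic. Hence $\sigma$ is null-homotopic whenever $u\sigma$ is. It follows that $u:h(Y)\to h'(Y)$ is injective on $\pi_0$ and on all homotopy groups.

If $\sigma$ is constant at $y$, the fibre defining $\chi_\sigma(Y)$ is $\Omega_y^{k+1}h(Y)$. So $|\Omega^j_yh(Y)|=|\Omega^j_{u(y)}h'(Y)|$ for all $j\ge1$. Any pointed $\pi$-finite space $A$ satisfies $\#\pi_jA=|\Omega^jA|\,|\Omega^{j+1}A|$. Therefore $u$ is bijective on $\pi_j$ for all $j\ge1$, and identifies $h(Y)$ with a union of components of $h'(Y)$. These spaces have the same cardinality, so no component is omitted. Thus $u$ is an equivalence.
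\end{proof}

\section{Main Theorem}\label{sec:main}

\subsection{The Classification}

We can now describe the classifying data, and the 2-functor attached to them.

\begin{definition}\label{def:pair}
The 2-groupoid $\Pair_m$ has:
\begin{itemize}
\item \textbf{Objects}: pairs $(T,z)$, where $T$ is a small profinite $m$-type and $z\in\Cen(T)$ satisfies $z^2=1$;
\item \textbf{Morphisms}: equivalences $u:T\to T'$ with $uz=z'u$ in $\pi_1(\Map(T,T'),u)$;
\item \textbf{2-Morphisms}: homotopy classes of homotopies between such equivalences.
\end{itemize}
To a pair $(T,z)$ we associate the functor $\Sp_m^{\op}\to\CAlg(\iiV)$ given by
\begin{equation}\label{eq:LT}
X\mapsto\Rep\bigl(\Pi\Map(T,X),z_X\bigr),
\end{equation}
where $z_X$ is induced by precomposition with $z$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $1\le m\le\infty$.
\begin{enumerate}
\item For every pair $(T,z)$, the functor \textup{(\ref{eq:LT})} extends uniquely to a 2-linearization
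\[
\Lambda_{T,z}:\Span_2(\Sp_m)\to\iiV .
\]
Its underlying 2-functor is $\Lambda\circ\Span_2(h_T)$. In particular $\Lambda_{\pt,1}=\Lambda$.
\item The assignment $(T,z)\mapsto\Lambda_{T,z}$ is an equivalence of 2-groupoids
\[
\Pair_m\simeq\Lin_m .
\]
Thus every 2-linearization is equivalent to $\Lambda_{T,z}$ for a pair $(T,z)$ which is unique up to equivalence.
\item The number assigned by $\Lambda_{T,z}$ to a closed 2-morphism $Y$ is $|\Map(T,Y)|$. These numbers determine $T$ up to equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi:\Sp_m\to\Gpd$ preserve finite products. We claim that $X\mapsto[\Phi X,\V]$ is biadjointable if and only if $\Phi$ is weakly exact. If it is biadjointable, then applying Lemma \ref{lem:exact} to the image under $\Phi$ of each pullback square shows that $\Phi$ is weakly exact. Conversely, if $\Phi$ is weakly exact, then $\Phi\simeq\Phi_T$ for a small $T$, by Theorem \ref{thm:rep}. Hence
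\[
[\Phi X,\V]\simeq[h_T(X),\V]
\]
naturally in $X$. This is biadjointable by Lemma \ref{lem:repbiadj}, because $h_T$ preserves pullbacks.

By Proposition \ref{prop:reduce}, $\Lin_m$ is therefore the 2-groupoid of functors $\Sp_m\to\sGpd$ whose underlying functor $\Phi$ is weakly exact. For a functor between signed groupoids, preserving the signs is a property invariant under natural isomorphism, and there is no condition on 2-morphisms. So a lift of $\Phi$ to $\sGpd$ is just a family of signs $z_X$ preserved by all $\Phi(f)$. An equivalence of lifts is an equivalence of the underlying functors which preserves the signs, and all modifications between such equivalences are allowed.

Theorem \ref{thm:rep} identifies the 2-groupoid of weakly exact functors with that of small profinite $m$-types, equivalences, and homotopy classes of homotopies. It identifies families of signs on $\Phi_T$ with the elements $z\in\Cen(T)$ satisfying $z^2=1$, and preservation of signs with the equation $uz=z'u$. This proves (2), together with the existence and uniqueness in (1).

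By (\ref{eq:forget}), the 2-functors $\Lambda_{T,z}$ and $\Lambda\circ\Span_2(h_T)$ both restrict to $X\mapsto[h_T(X),\V]$ on $\Sp_m^{\op}$. They are equivalent by Theorem \ref{thm:cll}, which completes (1). The formula in (3) now follows from Lemma \ref{lem:card}, and the last claim is Theorem \ref{thm:count}.
\end{proof}

\begin{corollary}
The full sub-2-groupoid of $\Lin_m$ on those $F$ with $Z_F(Y)=|Y|$ for all $Y\in\Sp_m$ is contractible, and contains $\Lambda$. In particular, Morton's 2-functor is the unique 2-linearization on finite groupoids which recovers groupoid cardinality.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the condition holds exactly when $T\simeq\pt$. The space $\Map(\pt,\pt)$ is contractible, so $z=1$, and the component of $(\pt,1)$ in $\Pair_m$ is contractible.
\end{proof}

\subsection{The Case of Groupoids}

Call a profinite group \emph{small} if it has finitely many continuous homomorphisms to each finite group. Topologically finitely generated groups are examples. For such a group $\Gamma$ and $z$ central with $z^2=1$, write $\Lambda_{\Gamma,z}$ for the 2-linearization on $\Gpd$ attached to $(B\Gamma,z)$. Its value on $BG$ is (\ref{eq:intro}).

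\begin{corollary}\label{cor:groupoids}
Every symmetric monoidal 2-functor $\Span(\Gpd)\to\iiV$ is equivalent to a pointwise tensor product
\[
\Lambda_{\Gamma_1,z_1}\boxtimes\cdots\boxtimes\Lambda_{\Gamma_r,z_r},\qquad r\ge0,
\]
where the $\Gamma_i$ are small profinite groups and the $z_i\in\Gamma_i$ are central with $z_i^2=1$. The pairs $(\Gamma_i,z_i)$ are unique up to isomorphism and reordering.
\end{corollary}

\begin{proof}
A small profinite 1-type $T$ is a tower of finite groupoids $X_n$. The profinite set $\lim\pi_0X_n$ has finitely many continuous maps to a two-element set, so it is finite. Discard the components of $X_n$ which are not in the image of this limit, and then finitely many terms of the tower. This does not change $T$, and makes the maps of the tower bijective on components.

Choosing compatible base points now expresses $T$ as a finite disjoint union of towers of finite groups. Replacing each group by the image of the inverse limit gives $T\simeq\coprod_iB\Gamma_i$, for profinite groups $\Gamma_i$ determined by $T$. Since
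\[
\Map(T,BG)\simeq\prod_i\Hom(\Gamma_i,G)/\!/G,
\]
smallness of $T$ is smallness of each $\Gamma_i$. Taking the limit over finite quotients shows that $\Cen(T)$ is the product of the centres of the $\Gamma_i$. Finally, $\Map(T,X)=\prod_i\Map(B\Gamma_i,X)$, and $\Rep$ takes products to $\boxtimes$. The claim follows from Theorem \ref{thm:main}.
\end{proof}

\begin{example}
For a set $P$ of primes, let $\Gamma_P=\prod_{p\in P}\ZZ/p$. The 2-linearization $\Lambda_{\Gamma_P,1}$ assigns to the closed 2-morphism $B(\ZZ/p)$ the number $1$ if $p\in P$, and $1/p$ otherwise. So there are uncountably many inequivalent 2-linearizations, almost none of which come from a finite groupoid $T$.
\end{example}

\begin{example}
The sign cannot be omitted from the classification. Let $\Gamma=\ZZ/2$, with generator $z$. The 2-linearizations $\Lambda_{\Gamma,1}$ and $\Lambda_{\Gamma,z}$ have the same underlying 2-functor. Their values on $B(\ZZ/2)$ are the inequivalent symmetric monoidal categories
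\[
\Rep(\ZZ/2)\times\Rep(\ZZ/2)\qquad\text{and}\qquad\Rep(\ZZ/2)\times\sV .
\]
\end{example}

\subsection{The Finiteness Condition}

Our last result shows that, for the target $\iiV$, the domain in Theorem \ref{thm:main} is as large as possible. The only exception is the constant 2-linearization, given by $T=\emptyset$. The result does not address the extension to Lie groupoids and infinite dimensional 2-vector spaces proposed in \cite{morton}.

\begin{proposition}
Let $\mathcal C\supseteq\Sp_m$ be a full subcategory of spaces which is closed under finite limits, and whose objects are truncated with no homotopy above degree $m$. If $T\ne\emptyset$ and $\Lambda_{T,z}$ extends to a 2-functor $F:\Span_2(\mathcal C)\to\iiV$, then $\mathcal C=\Sp_m$.
\end{proposition}

\begin{proof}
We show by induction on the truncation level that each $X\in\mathcal C$ is $\pi$-finite. This is clear if $X$ is empty or contractible. In general the loop spaces $\Omega_xX$ lie in $\mathcal C$, and are $\pi$-finite by induction. So it remains to show that $\pi_0X$ is finite.

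Choose one point $x$ in each component, and define $L_F$ as in Section \ref{sec:numbers}. Then
\[
x^\bullet x_\bullet=|\Map(T,\Omega_xX)|>0,\qquad
x^\bullet x'_\bullet=|\Map(T,\emptyset)|=0\quad(x\ne x').
\]
The vectors $x_\bullet(1)$ are therefore linearly independent in the finite dimensional space $L_F(X)$.
\end{proof}

\appendix

\section{The Beck--Chevalley Condition}\label{app}

\subsection{Local Systems}

The first lemma is the familiar ambidexterity of $\pi$-finite spaces in characteristic zero \cite{hl}.

\begin{lemma}\label{lem:repbiadj}
The functor $\Sp_m^{\op}\to\iiV$ given by $X\mapsto[X,\V]$ is biadjointable.
\end{lemma}

\begin{proof}
The adjoints $f_!$ and $f_*$ are Kan extensions, computed by colimits and limits over the fibres of $f$. In $\V$ these reduce to finite sums of coinvariants and invariants of finite groups. A pullback square (\ref{eq:square}) identifies the fibres of $q$ with those of $f$, so the mates (\ref{eq:mates}) are invertible.

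Using these isomorphisms, the value of (\ref{eq:double}) on a local system $V$ at a point $b\in B$ is the interchange map
\[
\colim_{Y_b}\,\lim_{X_b}V\longrightarrow\lim_{X_b}\,\colim_{Y_b}V .
\]
This is invertible because the colimit is finite, and taking invariants of a finite group is exact over $\CC$.
\end{proof}

\subsection{Exact Squares of Groupoids}

The second lemma is a linear form of Guitart's criterion for exact squares \cite{guitart}.

\begin{lemma}\label{lem:exact}
Let \textup{(\ref{eq:square})} be a square of finite groupoids, commuting up to $\tau:fp\Rightarrow gq$. Suppose that the mate $q_!p^*\to g^*f_!$ of functors $[X,\V]\to[Y,\V]$ is invertible. Then the comparison functor $u:W\to X\times_BY$ is essentially surjective and full.
\end{lemma}

\begin{proof}
Fix $x\in X$ and $y\in Y$, and let $V=\CC[\Hom_X(x,-)]$. Taking the free vector space on a set commutes with left Kan extension. Hence $(g^*f_!V)(y)$ has basis $\Hom_B(fx,gy)$, while $(q_!p^*V)(y)$ has as basis the isomorphism classes of triples
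\[
(w\in W,\ \ \alpha:x\to pw,\ \ \beta:qw\to y).
\]
The mate sends such a triple to $g(\beta)\circ\tau_w\circ f(\alpha)$. Since it is invertible, it is a bijection between these bases.

The triples sent to a given $\gamma:fx\to gy$ form the fibre of $u$ over $(x,\gamma,y)$. So every fibre of $u$ is nonempty and connected. For a functor between groupoids, this is the same as being essentially surjective and full.
\end{proof}

\end{document}
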